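\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{The regularity threshold $5/4$ for the three-dimensional KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

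\begin{abstract}
The three-dimensional KP-I equation is shown to be locally well-posed at regularity $s>5/4$ on every product of lines and circles. This lowers the threshold $s>2$ of Herr, Sanwal and Schippa. On $\T^3$ and $\T^2\times\R$, where we weaken their norm by an arbitrarily small amount, the exponent is optimal: norm inflation occurs for $s<5/4$. The proof uses time scales which depend on both frequency and transverse velocity, a Strichartz estimate along moving lines, and a count of lattice points near circular arcs.
\end{abstract}

\maketitle

\section{Introduction}
We study the Cauchy problem for the Kadomtsev--Petviashvili--I equation
\begin{equation}\label{eq:KP}\tag{KP-I}
\partial_tu+\partial_x^3u-\partial_x^{-1}\Delta_yu=\partial_x(u^2),\qquad u(0)=\phi,
\end{equation}
on $\D=\K_1\times\K_2\times\K_3$, where each $\K_i$ is $\R$ or $\T=\R/2\pi\Z$. The unknown is real, $x\in\K_1$ and $y\in\D_y=\K_2\times\K_3$. If $\K_1=\T$, data and solutions have mean zero in $x$. With $\cA=\partial_x^{-1}\nabla_y$, the $L^2$-norm and the energy
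\[
\mathbf e(u)=\int_\D\tfrac12(\partial_xu)^2+\tfrac12|\cA u|^2+\tfrac13u^3
\]
are formally conserved. The symbol of $\cA$ is $v=\eta/\xi$, and a wave of frequency $(\xi,\eta)$ has transverse velocity $-2v$. The data are measured by
\[
\|\phi\|_{E^{s,r}}^2=\|\phi\|_{H^{s,0}}^2+\|\cA\phi\|_{H^{r,0}}^2,\qquad \|\phi\|_{H^{s,0}}=\|\langle\xi\rangle^s\hat\phi\|_{L^2}.
\]
For $r=s$ this is the space $E^s$ of Herr, Sanwal and Schippa, who obtained local well-posedness in $E^s(\D)$ for $s>2$ on all eight domains \cite[Theorem 1.1(i)]{HSS}. For periodic and mixed domains we know of no later improvement in the literature.

We call $\D$ \emph{exceptional} if $\K_1=\T$ and $\D_y\ne\R^2$. Up to exchanging $y_1$ and $y_2$, these are $\T^3$ and $\T^2\times\R$. Writing $u^\xi(y)$ for the Fourier transform in $x$ alone, we set
\[
\|u\|_{\cL^\kappa}=\big\|\langle\xi\rangle^\kappa\|u^\xi\|_{L^\infty_y}\big\|_{L^2_\xi}.
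\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $s\ge r>5/4$. If $\D$ is exceptional, assume $s>r$. There is $\kappa>1/2$, and for every $R>0$ there is $T>0$, such that for $\|\phi\|_{E^{s,r}}\le R$ the problem \eqref{eq:KP} has a solution
\[
u\in C([-T,T];E^{s,r}(\D))\cap L^4([-T,T];\cL^\kappa).
\]
It depends continuously on $\phi$ in $C_TE^{s,r}$ and conserves the $L^2$-norm and the energy. For each $\kappa'>1/2$, there is no other solution in $L^\infty_TE^{s,r}\cap L^1_T\cL^{\kappa'}$.
\end{theorem}

Thus on five domains \eqref{eq:KP} is locally well-posed in $E^s$ for $s>5/4$. On the other three it is locally well-posed in the larger spaces $E^{s,r}\supset E^s$ with $5/4<r<s$. In particular, data in $E^s$ give solutions in $C_TE^{s'}$ for every $s'<s$. The second result shows that this fails below $5/4$.

\begin{theorem}\label{thm:ill}
Let $\D$ be exceptional, $0\le s<5/4$ and $s-1<r\le s$. There are $\theta>0$, times $t_n\downarrow0$ and solutions $u_n\in C([0,t_n];H^\infty(\D))$ of \eqref{eq:KP} with
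\[
\|u_n(0)\|_{E^{s,r}}\to0,\qquad\|u_n(t_n)\|_{E^{s-\theta,r-\theta}}\to\infty .
\]
\end{theorem}

Several questions are not settled here. We do not treat $s=5/4$ or generalized dispersion, and we do not claim that $5/4$ is optimal on non-exceptional domains. On exceptional domains the endpoint $r=s$, which \cite{HSS} states for $s>2$, is neither used nor recovered. The loss comes from one term in the energy estimate for $\cA u$, in which $u$ has high frequency and a factor $\cA u$ has low frequency. (We have not found this term among those estimated in \cite[Section 5]{HSS}.) On $\T^3$ our bound for it involves the number of lattice points near a circular arc, and we cannot show that this number is bounded.

In two dimensions the equation cannot be solved by iteration \cite{MST}. Ionescu, Kenig and Tataru \cite{IKT} reached the energy space on $\R^2$ by localizing waves with $|\xi|\sim N$ to time intervals of length $N^{-1}$. For lower regularities see \cite{GM,KSS}, and for the cylinder and the torus see \cite{Rob,Zh,BR}. The same time scale is used in \cite{HSS}.

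The exponent $5/4$ comes from the decay instability of three resonant waves (cf.\ \cite{KRB}). A wave with $|\xi|\sim N$, $|v|\lesssim1$ and $L^2$-norm $N^{-s}$ can remain for unit time in a slab of thickness $N^{-1/2}$, where its height is $N^{1/4-s}$. It amplifies pairs of waves with $|v|\sim N$ at the rate $N^{5/4-s}$, and periodicity in $x$ and $y_1$ prevents them from escaping. On the time scale $N^{-1}$ one cannot exclude slabs of thickness $N^{-1}$. To reach $5/4$ we therefore have to follow the solution for much longer times.

The proof has two main steps. First, we show that the part of the solution with $|\xi|\sim N$ and $|v|\sim V$ behaves like a free wave for times of almost unit length, unless $V$ is close to $N$. This rests on a count of lattice points by the determinant method of Bombieri and Pila \cite{BP}. Second, we prove a trilinear estimate with the constant $N^{1/4+}$ which needs this information for only one factor. Together they give the estimates
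\[
\left.\begin{aligned}
\|u\|_{L^4_T\cL^\kappa}&\lesssim\|u\|_{L^\infty_TE^{s,r}},\\
\|P_Nu\|_{L^\infty_TE^{s,r}}&\lesssim c_N,\\
\|u_1-u_2\|_{L^\infty_TH^{-1/2,0}}&\lesssim\|u_1(0)-u_2(0)\|_{H^{-1/2,0}}
\end{aligned}\right\}
\]
for small $T$, where $(c_N)$ is a frequency envelope \cite{Tao} of the data. We use $V^2$-norms as in \cite{HHK}, and we estimate differences in $H^{-1/2,0}$ as in \cite{KSS}. The treatment of non-resonant terms is in the spirit of \cite{MV,GM}.

\subsection*{Outline}
Section \ref{sec:spaces} contains the function spaces and the linear estimates. Section \ref{sec:res} treats resonant and non-resonant interactions, and Section \ref{sec:time} carries out the two steps above. The energy estimates follow in Section \ref{sec:energy} and the proof of Theorem \ref{thm:main} in Section \ref{sec:proof}. Lattice points are counted in Appendix \ref{app:lattice}, and Theorem \ref{thm:ill} is proved in Appendix \ref{app:ill}.

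\section{Notations and function spaces}\label{sec:spaces}

\subsection{Frequency decomposition}
Frequencies $p=(\xi,\eta)$ carry the product of Lebesgue and counting measures. We suppress powers of $2\pi$, and $\|\cdot\|$ is the spatial $L^2$-norm. The linear propagator $S(t)$ has symbol $e^{it\omega}$, where $\omega(p)=\xi^3+|\eta|^2/\xi$. We write $\tilde u(t)=S(-t)u(t)$.

Through Section \ref{sec:proof} we fix $s\ge r>5/4$ and put $E=E^{s,r}$,
\[
\beta=\min(s-r,\tfrac14),\qquad\delta=\tfrac1{100}\min(r-\tfrac54,\tfrac14),\qquad\kappa=r-\tfrac34-\delta>\tfrac12.
\]
We also fix $\ep>0$, sufficiently small in terms of $r$ and, if $\beta>0$, of $\beta$. In particular $\ep\ll\delta^2$. Constants may depend on these parameters. The symbol $N^{0+}$ denotes an arbitrarily small power of $N$, and $N_*=N^{1-\ep}$.

For $N\in2^{\N_0}$, let $u_N=P_Nu$ be the sharp projection to $N/2<|\xi|\le N$, or to $|\xi|\le1$ if $N=1$. For dyadic $V\ge N^\beta$, let $u_{N,V}$ be the further projection to $V/2<|v|\le V$. For the smallest such $V$ we project to $|v|\le V$ instead. We call these regions \emph{blocks} and write $W=\max(N,V)$. Then
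\begin{equation}\label{eq:block}
\|u_{N,V}\|\lesssim N^{-r}V^{-1}\|u_N\|_E .
\end{equation}
An \emph{envelope} is a positive dyadic sequence with $c_N\le\max(N/N',N'/N)^\ep c_{N'}$ for all $N,N'$.

\begin{lemma}\label{lem:prod}
Let $(c_N)$ be an envelope and $\|u_N\|_E\le c_N$ for all $N$. Then
\[
\|P_N\partial_x(u^2)\|_E\lesssim Nc_N\|u\|_{\cL^\kappa}.
\]
Moreover, $\|P_N(uz)\|\lesssim N^{1/2}\|u\|_{\cL^\kappa}\|z\|_{H^{-1/2,0}}$ for all $u$ and $z$.
\end{lemma}
\begin{proof}
Young's inequality in $\xi$ and H\"older's inequality in $y$ give
\begin{equation}\label{eq:young}
\|P_N(u_{N_1}z_{N_2})\|\lesssim\min(N,N_1,N_2)^{1/2}\|u_{N_1}\|_{\cL^0}\|z_{N_2}\|.
\end{equation}
As $\kappa>1/2$, the second claim follows by summing separately over $N_2\lesssim N$ and $N_1\sim N_2\gg N$. The $H^{s,0}$-part of the first claim follows by putting the lower frequency in $\cL^0$. Finally, $\cA\partial_x(u^2)=2u\,\partial_x\cA u$. Up to the factor $\|u\|_{\cL^\kappa}$, the terms with $N_1\lesssim N_2$ and with $N_2\ll N_1$ contribute
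\[
\sum_{N_2\gtrsim N}N_2^{1-r}c_{N_2}+N^{-\kappa}\sum_{N_2\le N}N_2^{3/2-r}c_{N_2}\lesssim N^{1-r}c_N+N^{-\kappa+1/4-\delta}c_N=2N^{1-r}c_N.\qedhere
\]
\end{proof}

\subsection{Function spaces}
We measure time by a function $g\ge1$ on $[0,T]$, which will later dominate $\|u(t)\|_{\cL^\kappa}$. Put $\mu(I)=\int_Ig\,dt\ge|I|$ and $\mu_T=\mu([0,T])$. We always assume $\mu_T\le1$. An interval $I$ can be split into at most $1+\rho\mu(I)$ intervals of $\mu$-measure at most $1/\rho$. For $q=1,2$ let
\[
\|u\|_{\cV^q(I)}=\sup_{t\in I}\|u(t)\|+\sup_{t_0<\dots<t_n\text{ in }I}\Big(\sum_k\|\tilde u(t_{k+1})-\tilde u(t_k)\|^q\Big)^{1/q}.
\]
For absolutely continuous $\tilde u$ we define the short-time norm
\[
\|u\|_{Z_N}=\sup_t\|u(t)\|+\operatorname*{ess\,sup}_t\frac{\|\partial_t\tilde u(t)\|}{Ng(t)} .
\]
It satisfies
\begin{equation}\label{eq:Z}
\|u\|_{\cV^2(I)}\le\|u\|_{\cV^1(I)}\le(1+N\mu(I))\|u\|_{Z_N}.
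\end{equation}
To the block $(N,V)$ we assign the time scale $1/\rho(N,V)$, where
\[
\rho(N,V)=W^\ep+W\Big(\frac{\min(N,V)}W\Big)^{1/\ep},
\]
and the norm
\[
\|u\|_{F_{N,V}}=\|u\|_{Z_N}+\sup_{\mu(I)\le1/\rho(N,V)}\|u\|_{\cV^2(I)}.
\]
Note that $\rho(N,V)\lesssim W^\ep V$, and
\begin{equation}\label{eq:rho}
\rho(N,V)\sim W^\ep\ \text{ if }\min(N,V)\lesssim W^{1-\ep},\qquad\rho(N,V)\sim N\ \text{ if }V\sim N.
\end{equation}

If $\tilde u$ is extended by zero outside $I$, summation over the progressions $t+h\Z$ gives
\begin{equation}\label{eq:diff}
\|\tilde u(\cdot+h)-\tilde u\|_{L^q(\R;L^2)}\lesssim|h|^{1/q}\|u\|_{\cV^q(I)}.
\end{equation}
This allows us to transfer estimates from free waves at the cost of a logarithm.

\begin{lemma}\label{lem:transfer}
Let $\|u\|_{\cV^2(I)}\le1$ and $A\ge2$. On $I$ we can write $u=\int e^{it\sigma}S(t)\phi_\sigma\,d\sigma+e$, without enlarging the spatial Fourier support, so that
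\[
\int\|\phi_\sigma\|\,d\sigma+\|e\|_{L^\infty(I;L^2)}\lesssim\log A,\qquad\|e\|_{L^2(I\times\D)}\lesssim(|I|/A)^{1/2}.
\]
\end{lemma}
\begin{proof}
The Fourier transform in time of $1_I\tilde u$ has $L^2$-norm $O(|I|^{1/2})$. By \eqref{eq:diff}, its $L^2$-norm on $|\sigma|\sim L$ is $O(L^{-1/2})$. Let $\phi_\sigma$ be its restriction to $|\sigma|\le A/|I|$.
\end{proof}

\subsection{Linear Strichartz estimates}
For fixed $\xi$, a free wave solves a Schr\"odinger equation in $y$. Given $N\gg1$ and $v_0\in\R^2$, put $I_k=[k/N,(k+1)/N]$ and
\begin{equation}\label{eq:Mk}
\cM_k(U)^2=\sup_{y\in\R^2,\ |\mathbf v-v_0|\sim N}\int_{I_k}|U(t,y-2t\mathbf v)|^2\,dt .
\end{equation}
The line may be chosen anew on each $I_k$. Part (a) below is a semiclassical Strichartz estimate as in \cite{BGT}.

\begin{lemma}\label{lem:lines}
Let $M\ge1$, and let $\phi\in L^2(\D_y)$ have Fourier support within distance $O(M)$ of $\xi v_0$. Let $U(t)=e^{-it\Delta_y/\xi}\phi$, and let $J$ be an interval with $|J|\lesssim|\xi|/M$.
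\begin{enumerate}
\item[(a)] We have $\|U\|_{L^4(J;L^\infty_y)}\lesssim|\xi|^{1/4}M^{1/2}\|\phi\|$.
\item[(b)] If $1\le|\xi|\lesssim N$, $M\lesssim|\xi|N^{1/3}$ and $|J|\gtrsim1/N$, then
\[
\sum_{I_k\cap J\ne\emptyset}\cM_k(U)^2\lesssim\big(M/N+(|\xi||J|)^{1/2}\big)\|\phi\|^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $U(t)$ as a function on $\R^2$. After a Galilean transformation we may assume $v_0=0$. The functions $|U|$ and $|\nabla U|$ keep their periodicity. Take a Schwartz function $\psi$ with compact Fourier support and $\psi\ge1$ on a large ball. Let $\psi_n=\psi(\cdot-n)$, where $n$ runs over the lattice points in a fundamental domain of $\D_y$. Then $\psi_nU$ has frequencies $O(M)$ and solves the Schr\"odinger equation on $\R^2$ with a source $F_n$, where
\[
\sum_n\|\psi_nU(t)\|^2\lesssim\|\phi\|^2,\qquad\sum_n\|F_n(t)\|^2\lesssim(M/\xi)^2\|\phi\|^2.
\]
Since $|J|\lesssim|\xi|/M$, Duhamel's formula reduces both claims to $\D_y=\R^2$, and (b) to segments in a fixed ball. Now (a) follows from the $L^4_{t,y}$ Strichartz estimate and Bernstein's inequality.

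For (b), choose segments $\gamma_k:I_k\to\R^2$ in that ball, with constant velocities $|\gamma_k'|\sim N$. By splitting the indices into $O(1)$ classes, we may assume that $\gamma_k'\cdot\gamma_l'\gtrsim N^2$, and that $|k-l|\gg1$ for $k\ne l$. Write $\phi=\chi*\phi'$ with $\|\phi'\|\lesssim\|\phi\|$, where $\chi=M^2\chi_0(M\cdot)$ and $\chi_0\in C_c^\infty$ has small support and integral one. Define
\[
A_k:L^2(\R^2)\to L^2(I_k),\qquad A_kf(t)=(e^{-it\Delta/\xi}\chi*f)(\gamma_k(t)).
\]
By Schur's test it suffices to bound $\sup_k\sum_l\|A_kA_l^*\|$.

On $|\eta|\le M'\ll|\xi|N$, the function $\eta\cdot\gamma_k'+|\eta|^2/\xi$ has a partial derivative of size $N$. Plancherel's theorem in that variable and Cauchy--Schwarz in the other bound the squared norm of $A_k$ on these frequencies by $M'/N$. Frequencies $M'\gtrsim|\xi|N\gtrsim MN^{2/3}$ are negligible by Bernstein's inequality and the decay of $\hat\chi$. Summing over dyadic $M'\ge M$ gives $\|A_k\|^2\lesssim M/N$.

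For $k\ne l$, the operator $A_kA_l^*$ is an average over $|y'|\lesssim1$ of operators with kernel
\[
\frac{c\,\xi}{t-t'}\,e^{-i\xi\Psi/4},\qquad\Psi=\frac{|\gamma_k(t)-\gamma_l(t')+y'|^2}{t-t'}.
\]
Put $\bar v=(\gamma_k(t)-\gamma_l(t')+y')/(t-t')$. Then $|\bar v|\ll N$ and
\[
\partial_t\partial_{t'}\Psi=-2(\gamma_k'-\bar v)\cdot(\gamma_l'-\bar v)/(t-t').
\]
After rescaling $I_k$ and $I_l$ to unit length, the operator becomes $N^{-1}\lambda$ times one with kernel $e^{i\lambda\Phi}\chi_1$, where $\lambda=|\xi|N/|k-l|$. Here $\Phi$ is real, $\Phi$ and $\chi_1$ are bounded in $C^\infty$, and the mixed derivative of $\Phi$ is bounded away from zero. By H\"ormander's theorem \cite{Ho}, such an operator has norm $O(\lambda^{-1/2})$ on $L^2$. Hence $\|A_kA_l^*\|\lesssim(|\xi|/(N|k-l|))^{1/2}$. It remains to sum over $|k-l|\lesssim N|J|$.
\end{proof}

\begin{corollary}\label{cor:str}
If $u$ is supported in the block $(N,V)$, then $\|u\|_{L^4_T\cL^0}\lesssim W^\ep(NV)^{3/4}\|u\|_{F_{N,V}}$.
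\end{corollary}
\begin{proof}
Split $[0,T]$ into $O(W^\ep V)$ intervals $J$ with $\mu(J)\le1/(\rho(N,V)+V)$. For a free wave of norm one, the $L^4(J;\cL^0)$-norm is $O(N^{3/4}V^{1/2})$. This follows from Minkowski's inequality and Lemma \ref{lem:lines}(a) with $M=|\xi|V$, or from Bernstein's inequality if $|\xi|V\le1$. Now apply Lemma \ref{lem:transfer} with $A=W^{20}$, and use Bernstein's inequality for $e$.
\end{proof}

\section{Resonance and trilinear estimates}\label{sec:res}
For $p_1+p_2+p_3=0$ and $\{i,j,k\}=\{1,2,3\}$, the resonance function is
\begin{equation}\label{eq:Omega}
\Omega=\omega(p_1)+\omega(p_2)+\omega(p_3)=\frac{\xi_i\xi_j}{\xi_k}\big(3\xi_k^2-|v_i-v_j|^2\big).
\end{equation}
Let $\cR=\{|\Omega|\le c_0|\xi_1\xi_2\xi_3|\}$, where $c_0$ is a small absolute constant. Then
\begin{equation}\label{eq:dich}
|v_i-v_j|\sim|\xi_k|\ \text{ on }\cR,\qquad|\Omega|\gtrsim\Big|\frac{\xi_i\xi_j}{\xi_k}\Big|\big(\xi_k^2+|v_i-v_j|^2\big)\ \text{ off }\cR.
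\end{equation}
We write
\[
\Lambda_a(u_1,u_2,u_3)=\int_{p_1+p_2+p_3=0}a\,\hat u_1(p_1)\hat u_2(p_2)\hat u_3(p_3).
\]
For a set $\cS$ of triples, $\|\cS\|$ denotes the norm of $\Lambda_{1_\cS}$ on $L^2\times L^2\times L^2$. By Cauchy--Schwarz, $\|\cS\|^2$ is at most the largest measure of a section of $\cS$ with one frequency fixed. In particular, for $M\ge1$,
\begin{equation}\label{eq:vol}
\|\cS\|\lesssim K^{1/2}M\quad\text{if $|\xi_i|\le K$ and $|\eta_j|\le M$ on $\cS$, for some fixed $i,j$.}
\end{equation}

\begin{lemma}\label{lem:nonres}
Suppose that $|\Omega|\ge L$ on $\cS$, $|a|\le1_\cS$ and $\sup_I\|u_j(t)\|\le1$. Then
\[
\Big|\int_I\Lambda_a(u_1,u_2,u_3)\,dt\Big|\lesssim\|\cS\|\sum_{j=1}^3\min\Big(L^{-1}\|u_j\|_{\cV^1(I)},\,(|I|/L)^{1/2}\|u_j\|_{\cV^2(I)}\Big).
\]
\end{lemma}
\begin{proof}
For a fixed triple, let $F(t)=1_I(t)\prod_je^{-it\omega(p_j)}\hat u_j(t,p_j)$. Choose a Schwartz function $\psi$ with $\int\psi=1$ and $\hat\psi$ supported in $(-1,1)$. If $|\Omega|\ge L$, then
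\[
\int e^{it\Omega}F(t)\,dt=\iint\psi(h)e^{it\Omega}\big(F(t)-F(t+h/L)\big)\,dt\,dh.
\]
Expand the difference of the products, take absolute values and integrate over $\cS$. Then use \eqref{eq:diff}, noting that each difference is supported in a set of times of measure at most $2|I|$.
\end{proof}

For resonant interactions we need the following count, which is proved in Appendix \ref{app:lattice}.

\begin{lemma}\label{lem:lattice}
Let $\ell,H\ge1$. Let $Z\subset\Z^2$ lie in a rectangle of any orientation with sides $\ell$ and $1/H$. Suppose that $||\nu|^2-h(\nu)|\le H$ on $Z$ for some real affine function $h$. Then $\#Z\lesssim(\ell H)^{0+}H^{1/2}$.
\end{lemma}

The hypotheses are invariant under translations. By averaging over translates of $\Z^2$, the same bound holds for the measure of such a set in $\Z\times\R$ or $\R^2$.

\begin{proposition}\label{prop:res}
Let $u_j$ be supported in $N_j/2<|\xi|\le N_j$, where $N_j\in2^\Z$, $K=N_3\le N_1,N_2$ and $N=\max(N_1,N_2)\gg1$. Let $1\le\rho\lesssim N$, $|I|\le1/\rho$ and $|a|\le1_\cR$. Then
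\[
\Big|\int_I\Lambda_a(u_1,u_2,u_3)\,dt\Big|\lesssim N^{0+}\rho^{-1}\cN^{1/2}\prod_j\|u_j\|_{\cV^2(I)}
\]
for each of the following values of $\cN$:
\begin{enumerate}
\item[(i)] $\cN=K(N\rho)^{1/2}$;
\item[(ii)] $\cN=\rho^{3/2}K^{1/2}\min(\langle K\rangle,V)$, if $u_1$ or $u_2$ is supported in $|v|\le V$, where $V\ge1$;
\item[(iii)] $\cN=\rho^{3/2}\langle K\rangle^{3/2}N^{-1/2}$, if $\D$ is not exceptional, $N^{-1/4}\le K\le N^{1/4}$, and $u_1,u_2$ are supported in $|v|\ll N$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Reduction to counting.} On these supports $\|\cR\|\lesssim K^{1/2}N^2$. So the terms $e$ from Lemma \ref{lem:transfer} with $A=N^{10}$ are negligible. For modulated free waves, the time integral is $O(\min(\rho^{-1},|\Omega+\sigma|^{-1}))$ for some $\sigma\in\R$. We split the range $|\Omega|\lesssim N^3$ into intervals of length $\rho$, which costs a logarithm. It then suffices to show $\|\Gamma\|^2\lesssim N^{0+}\cN$, where $\Gamma$ consists of the triples in $\cR$ and in the supports with $|\Omega-\lambda|\le\rho$. We may assume that $\lambda$ is a value of $\Omega$ on $\Gamma$, so $|\lambda|\le c_0N^3$.

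After splitting $\Gamma$ and relabelling, we have $|\xi_1|\ge|\xi_2|\ge|\xi_3|$. Still $|\xi_1|\sim|\xi_2|\sim N$ and $|\xi_3|\sim K$. The factor with $|v|\le V$ can become the third one only if $K\sim N$.

We use a Cauchy--Schwarz argument of Loomis--Whitney type (cf.\ \cite[Section 5]{IKT}). For $f_j\ge0$, apply Cauchy--Schwarz in $p_2$ and expand the square. This produces two triples $(p_1,p_2,p_3)$ and $(p_1',p_2,p_3')$ in $\Gamma$. Since
\[
2f_1(p_1)f_3(p_3)f_1(p_1')f_3(p_3')\le f_1(p_1)^2f_3(p_3')^2+f_1(p_1')^2f_3(p_3)^2,
\]
we get $\|\Gamma\|^2\le\sup_{p_1,p_3'}|\Sigma|$. Here $\Sigma$ is the set of $p_2$ for which both triples lie in $\Gamma$. We call their resonance functions $\Omega$ and $\Omega'$. Clearly $\xi_2$ ranges over a set of measure $O(K)$.

\emph{Step 2: The sections of $\Sigma$.} Fix $\xi_2$, and put $a_1=\xi_2v_1$ and $a_3=\xi_2v_3'$. By \eqref{eq:Omega},
\begin{equation}\label{eq:circles}
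|\eta_2-a_1|^2=3\xi_2^2\xi_3^2-\Omega\,\frac{\xi_2\xi_3}{\xi_1},\qquad|\eta_2-a_3|^2=3\xi_2^2\xi_1'^2-\Omega'\,\frac{\xi_2\xi_1'}{\xi_3'}.
\end{equation}
Suppose, slightly more generally, that $|\Omega-\lambda|\lesssim\rho_1$ and $|\Omega'-\lambda|\lesssim\rho_2$, where $\rho_1\lesssim N$, $\rho_2\ge1$ and $K\rho_1\lesssim N\rho_2$. Then $|\eta_2-a_1|\sim NK$, and $|\eta_2-a_1|^2$ is constant up to $O(K\rho_1)$. So $\eta_2$ lies in an annulus of width $O(\rho_1/N)$.

Since $|\xi_1'|=|\xi_2|+|\xi_3'|\ge|\xi_3|+|\xi_3'|$ and $c_0$ is small,
\[
|a_1-a_3|\ge|\eta_2-a_3|-|\eta_2-a_1|\gtrsim N^2.
\]
Let $X$ and $Y$ be the components of $\eta_2-a_1$ parallel and orthogonal to $a_1-a_3$. Subtracting the identities \eqref{eq:circles} shows that $X$ is constant up to $O(\rho_2/K)$. As $|X|\lesssim NK$, both $X^2$ and $Y^2$ are constant up to $O(N\rho_2)$. Hence $\eta_2$ lies in $O(1)$ discs of radius $(N\rho_2)^{1/2}$, and the section has measure $O((N\rho_2)^{1/2})$. Taking $\rho_1=\rho_2=\rho$ proves (i).

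\emph{Step 3: Proof of \textup{(ii)}.} Put $H=1+K\rho$. We claim that each section has measure
\begin{equation}\label{eq:section}
\lesssim N^{0+}H(\rho/K)^{1/2}.
\end{equation}
If $NK\le H^2$, this follows from Step 2. Otherwise, cover the section by $O((H\rho/K)^{1/2})$ discs of radius $\ell=(NK/H)^{1/2}\ge1$. In each disc the annulus lies in a rectangle with sides $O(\ell)$ and $O((\ell^2+H)/(NK))=O(1/H)$. Lemma \ref{lem:lattice} now gives \eqref{eq:section}.

This proves (ii) if $K\lesssim V$. It remains to show that $\xi_2$ ranges over a set of measure $O(V)$ when $1\le V\ll K$. Let $i$ be the index of the factor with $|v|\le V$. If $i\ne3$, consider the second triple and put $j=3$. If $i=3$, consider the first triple and put $j=1$. In both cases $p_j$ is fixed and $|\xi_i|\sim|\xi_k|\sim N$. By \eqref{eq:Omega} and \eqref{eq:dich},
\[
3\xi_k^2+\frac{\lambda\,\xi_k}{\xi_j(\xi_j+\xi_k)}=|v_j|^2+O(NV+\rho/K).
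\]
The left side has derivative $6\xi_k+\lambda/\xi_i^2$ in $\xi_k$, which has size $N$. Since $\rho/K\lesssim N$, the variable $\xi_k$ lies in $O(1)$ intervals of length $O(V)$, and so does $\xi_2$.

\emph{Step 4: Proof of \textup{(iii)}.} If $\D_y=\R^2$, the sections have Lebesgue measure $O((N\rho)^{1/2}\rho/N)$ by Step 2, which suffices. Now let $\K_1=\R$. We have $\partial_\xi\omega=3\xi^2-|v|^2$, $|v_2|\ll N$, $|v_3|\sim N$ and $|v_2-v_1'|\sim K$. Therefore
\[
\partial_{\xi_2}\Omega\sim N^2,\qquad|\partial_{\xi_2}\Omega'|\lesssim NK .
\]
These bounds persist if $\xi_2$ is moved by at most $1/N$. Let $\Sigma^*$ be the corresponding neighbourhood of $\Sigma$. For fixed $\eta_2$, the fibre of $\Sigma$ has measure $O(\rho/N^2)$. If it is nonempty, the fibre of $\Sigma^*$ has measure at least $1/N$. Step 2 applies to $\Sigma^*$ with $\rho_1=N$, $\rho_2=\rho+K$ and $2c_0$ in place of $c_0$. Thus
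\[
|\Sigma|\lesssim\frac\rho N|\Sigma^*|\lesssim\frac\rho NK\big(N(\rho+K)\big)^{1/2}.\qedhere
\]
\end{proof}

\section{Short-time and long-time estimates}\label{sec:time}

\subsection{One factor on the long time scale}
In the next estimate, $z_1$ and $z_2$ are controlled only in the short-time norms. There is no loss in their frequencies.

\begin{proposition}\label{prop:pump}
Let $u$ be supported in the block $(K,V)$, let $z_j=P_{N_j}z_j$, and put $N_{\min}=\min(K,N_1,N_2)$. Let $a=a(\xi_1,\xi_2)$ satisfy $|a|\le1$. For $t\le T$,
\[
\Big|\int_0^t\Lambda_a(z_1,z_2,u)\Big|\lesssim T^{\delta/2}\Big(\frac K{N_{\min}}\Big)^{1/2}K^{1/4+2\delta}V^{1-\delta/8}\|z_1\|_{Z_{N_1}}\|z_2\|_{Z_{N_2}}\|u\|_{F_{K,V}}.
\]
\end{proposition}
\begin{proof}
Normalize the three norms to one and call the left side $Q$. Assume $N_1\le N_2=:N$, so that $K\lesssim N$, and put $W=\max(K,V)$. By the argument for \eqref{eq:young} and Corollary \ref{cor:str},
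\begin{equation}\label{eq:Q1}
Q\lesssim T^{3/4}W^\ep N_{\min}^{1/2}(KV)^{3/4}.
\end{equation}
We shall prove
\begin{equation}\label{eq:Q2}
Q\lesssim W^{4\ep}(K/N_{\min})^{1/2}K^{1/4}V.
\end{equation}
The geometric mean of \eqref{eq:Q1} and \eqref{eq:Q2} with weights $\delta$ and $1-\delta$ gives the proposition. If $N_{\min}\lesssim1$, then \eqref{eq:Q1} implies \eqref{eq:Q2}. So let $N_{\min}\gg1$.

Suppose first that $V\ge K^{1-\ep}$ and $N\le K^{3/2}$. On $\cR$ we use \eqref{eq:Z} and Proposition \ref{prop:res}(i) with $\rho=N$, on $O(N)$ intervals of $\mu$-measure at most $1/N$. This gives $N^{0+}(N_{\min}N)^{1/2}\lesssim K^{1/4+2\ep}V$. Off $\cR$, Lemma \ref{lem:nonres} with $L\sim N_{\min}N^2$ and \eqref{eq:vol} give $N_{\min}^{1/2}KV\cdot N/L\lesssim V$.

In the two remaining cases we put
\[
(b,\rho)=\begin{cases}((N_{\min}/K)^{1/2},\,K^\ep)&\text{if }V<K^{1-\ep},\\(K^{1/2},\,K)&\text{if }V\ge K^{1-\ep}\text{ and }N>K^{3/2},\end{cases}\qquad M=Kb,\quad B=\max(1,b).
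\]
In both cases
\[
1\le M\lesssim(N_1N)^{1/2},\qquad b\lesssim N^{1/3},\qquad B\ll N_1,\qquad b\le\rho\lesssim N.
\]
Moreover, $\|u\|_{\cV^2(J)}\lesssim1$ whenever $\mu(J)\le1/\rho$, by \eqref{eq:rho} or \eqref{eq:Z}. Split $u=\sum_\nu u_\nu$ according to a partition of $\{|v|\le V\}$ into $O(V^2/b^2)$ squares of side $b$ and centres $v_\nu$. For a triple with $v_3$ in the square $\nu$, set
\[
d=\big||v_2-v_\nu|-\sqrt3|\xi_1|\big|.
\]

\emph{The region $d\gg B$.} Let $\cS_D$ be the set where $d\sim D\gg B$. By \eqref{eq:Omega} with $k=1$, we have $|\Omega|\gtrsim NKD$ on $\cS_D$. For fixed $p_2$ and $\nu$, the frequency $p_3$ lies in a set of measure $O(DM^2)$. Hence $\|\cS_D\|\lesssim D^{1/2}KV$. All three $\cV^1$-norms are $O(N)$, so Lemma \ref{lem:nonres} bounds this part by $\sum_DVD^{-1/2}\lesssim V$.

\emph{The region $d\lesssim B$.} Here $|v_2-v_3|\sim N_1$. The identity $\xi_1(v_1-v_3)=-\xi_2(v_2-v_3)$ then gives $|v_1-v_\nu|\sim N$, and we restrict $z_1$ to these frequencies.

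Fix $\nu,\xi_1,\xi_3$. Put $U=u_\nu^{\xi_3}$, extended by zero outside $[0,t]$, and take $v_0=v_\nu$ in \eqref{eq:Mk}. If $z(t')=e^{-it'\Delta_y/\xi_1}\varphi$ has frequencies with $|\eta/\xi_1-v_\nu|\sim N$, then
\begin{equation}\label{eq:bil}
\|Uz\|_{L^2(I_k\times\D_y)}\lesssim\cM_k(U)\|\varphi\|.
\end{equation}
Indeed, by almost orthogonality we may assume that $\hat\varphi$ is supported within $O(M)$ of a point $\xi_1\mathbf v$ with $|\mathbf v-v_\nu|\sim N$. Since $M^2\lesssim N_1N$, we can expand $\exp(i(t'-k/N)|\eta-\xi_1\mathbf v|^2/\xi_1)$ in a power series on $I_k$. This gives
\[
|z(t',y)|\le\sum_j\frac{C^j}{j!}|\varphi_j(y+2t'\mathbf v)|,\qquad\|\varphi_j\|\le\|\varphi\|,
\]
and \eqref{eq:bil} follows from Fubini's theorem.

Split $I_k\cap[0,t]$ into $n_k\lesssim1+N\mu(I_k\cap[0,t])$ intervals of $\mu$-measure at most $1/N$. Then $\sum_kn_k\lesssim N$. Duhamel's formula for $z_1$ on each of these intervals and \eqref{eq:bil} give
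\[
\iint\|u_\nu^{\xi_3}z_1^{\xi_1}\|_{L^2(I_k\times\D_y)}^2\,d\xi_1\,d\xi_3\lesssim n_k\int\cM_k(u_\nu^{\xi})^2\,d\xi.
\]
The condition $d\lesssim B$ involves only $\nu$, $\xi_1$ and $p_2$. For fixed $\nu$ and $p_2$, it confines $\xi_1$ to a set of measure $O(B)$. Let $\pi_{\xi_1}$ be the corresponding projection in $\eta_2$. Then
\[
\iint\|\pi_{\xi_1}z_2^{\xi_2}\|^2_{L^2((I_k\cap[0,t])\times\D_y)}\,d\xi_1\,d\xi_2\lesssim B/N.
\]
By Cauchy--Schwarz in $\xi_1,\xi_3$, then in $k$ and $\nu$, the region contributes at most
\[
CB^{1/2}\frac Vb\,\cM(u),\qquad\text{where }\cM(u)^2=\sum_{\nu,k}\int\cM_k(u_\nu^\xi)^2\,d\xi.
\]
Split $[0,t]$ into $O(\rho)$ intervals $J$ with $\mu(J)\le1/\rho$. Then $\cM(u)^2\le\sum_J\cM(1_Ju)^2$. On each $J$ we use Lemma \ref{lem:transfer} with $A=W^{20}$. The free waves are estimated by Lemma \ref{lem:lines}(b) on an interval of length $1/\rho$. For the error we use $\cM(1_Je)\lesssim M\|e\|_{L^2(J\times\D)}$. We obtain
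\[
\cM(u)^2\lesssim W^{0+}\big(\rho M/N+(K\rho)^{1/2}\big).
\]
Since $M\lesssim N$, this is $O(W^{0+}K^{1/2+\ep})$ in the first case and $O(W^{0+}K)$ in the second. In both cases \eqref{eq:Q2} follows.
\end{proof}

\subsection{Solutions on the long time scale}
Let $\Pi$ be the identity or the projection $\Pi_n$ to $\{0<|\xi|\le n,\ |v|\le n\}$. We consider solutions of
\begin{equation}\label{eq:gal}
\partial_t\tilde u=S(-t)\Pi\partial_x(u^2),\qquad u=\Pi u.
\end{equation}
If $\|u_N(t)\|_E\le c_N$ for an envelope $(c_N)$ and $g\ge\|u\|_{\cL^\kappa}$, then Lemma \ref{lem:prod} and \eqref{eq:block} give
\begin{equation}\label{eq:Zu}
N^s\|u_N\|_{Z_N}+N^r\|\cA u_N\|_{Z_N}+N^rV\|u_{N,V}\|_{Z_N}\lesssim c_N.
\end{equation}

\begin{proposition}\label{prop:long}
Let $u$ solve \eqref{eq:gal} on $[0,T]$. Suppose that $\|u_N(t)\|_E\le R$ for all $N,t$, and that $g\ge\|u\|_{\cL^\kappa}$. If $\mu_T$ is sufficiently small in terms of $R$, then
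\[
\|u_{N,V}\|_{F_{N,V}}\lesssim RN^{-r}V^{-1},\qquad\|u\|_{L^4_T\cL^\kappa}\lesssim R.
\]
\end{proposition}
\begin{proof}
The second bound follows from the first by Corollary \ref{cor:str}. For $0<\lambda\le1$, let $X(\lambda)$ be the supremum of $N^rV\|u_{N,V}\|_{\cV^2(I)}$ over all blocks and all intervals with $\mu(I)\le1/(\rho(N,V)+\lambda W)$. By \eqref{eq:Z} and \eqref{eq:Zu}, $X(1)\lesssim R$. Halving intervals gives $X(\lambda/2)\lesssim X(\lambda)$. We claim that
\begin{equation}\label{eq:boot}
X(\lambda)\lesssim R+\mu_T^{1/8}(R+X(\lambda))^2.
\end{equation}
Induction over dyadic $\lambda$ then gives $X(\lambda)\lesssim R$ uniformly in $\lambda$, which proves the proposition.

Fix a block $(N_0,V_0)$ and an admissible interval $I$. Write $\rho_j=\rho(N_j,V_j)$ and $W_j=\max(N_j,V_j)$. If $N_0\mu(I)$ is at most a large constant, \eqref{eq:Z} suffices. Otherwise $\rho_0\le1/\mu(I)\ll N_0$. By \eqref{eq:rho} we then have
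\begin{equation}\label{eq:away}
N_0\gg1,\qquad\text{and either }V_0\ll N_0\text{ or }V_0\gg N_0.
\end{equation}
By duality, we test the nonlinearity against $\varphi=\sum_k1_{[t_k,t_{k+1})}S(t)\varphi_k$, where the $\varphi_k$ are supported in the block and $\sum\|\varphi_k\|^2\le1$. Thus $\|\varphi\|_{\cV^2(I)}\lesssim1$.

Decompose the two inputs into blocks $(N_1,V_1)$ and $(N_2,V_2)$ with $N_2\le N_1$, and put $N=\max(N_0,N_1)\sim N_1$. Let $u_j=N_j^rV_ju_{N_j,V_j}/(R+X(\lambda))$, so that $\|u_j\|_{Z_{N_j}}\lesssim1$. With $a=\xi_0/N_0$, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{N_1,N_2,V_1,V_2}w\,\Big|\int_I\Lambda_a(\varphi,u_1,u_2)\Big|\lesssim W_0^{0+}\mu(I)^{1/4},\qquad w=\frac{N_0^{1+r}V_0}{(N_1N_2)^rV_1V_2}.
\end{equation}
Indeed, $\mu(I)\le\min(\mu_T,W_0^{-\ep})$, so \eqref{eq:goal} implies \eqref{eq:boot}. Note that $\|u_j\|_{\cV^2(I)}\lesssim1$ if $\rho_j\lesssim\rho_0$ and $W_j\lesssim W_0$.

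\medskip
\emph{Non-resonant part.} Put $M_j=N_jV_j$ and $M_{\min}=\min(M_0,M_1,M_2)$. We first show that the integral in \eqref{eq:goal}, restricted to the complement of $\cR$, is
\begin{equation}\label{eq:nr}
\lesssim W_0^{0+}\mu(I)^{1/2}N^{-1}M_{\min}.
\end{equation}
By \eqref{eq:dich}, we have $|\Omega|\gtrsim L=N_0N_1N_2$ unless $\K_1=\R$, $N_2=1$ and $V_1\sim V_0$. (If $N_2=1$ and $V_1\not\sim V_0$, then $|v_0-v_1|\ge1$.) Apply Lemma \ref{lem:nonres} with the $\cV^2$-norm for $\varphi$ and the $\cV^1$-norms for the inputs. Since $L\sim\min(N_0,N_2)N^2$ and $N\mu(I)\ge1$,
\[
(|I|/L)^{1/2}+N\mu(I)/L\lesssim(\mu(I)/L)^{1/2}.
\]
Together with \eqref{eq:vol} this gives \eqref{eq:nr}.

In the excluded case, all three factors are bounded in $\cV^2(I)$. For each dyadic $K\in[N^{-2},1]$, the part $|\xi_2|\sim K$ is $O(|I|^{1/2}N^{-1}M_{\min})$ by Lemma \ref{lem:nonres} with $L\sim KN^2$. The part $|\xi_2|\lesssim N^{-2}$ obeys the same bound by \eqref{eq:vol} alone. So \eqref{eq:nr} holds again.

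Now
\[
wN^{-1}M_{\min}=\frac{N_0^r}{N(N_1N_2)^{r-1}}\cdot\frac{M_0M_{\min}}{M_1M_2}.
\]
The interaction vanishes unless $\max(M_1,M_2)\gtrsim M_0$. So the second factor sums over $V_1,V_2$ to $O(\log W_0)$. The first factor is summable over $N_1,N_2$ because $r>1$.

\medskip
\emph{Resonant part.} We use \eqref{eq:dich} repeatedly. It shows that $V_1,V_2\lesssim V_0+N$, so the sums over $V_1,V_2$ cost only logarithms. There are four cases.

\textbf{(i)} $N_2\le N_0$ and $N_2\lesssim\max(V_0,N_*)$. Here $N_0\sim N$, $|v_0-v_1|\lesssim N_2$ and $|v_0-v_2|\sim N$. By \eqref{eq:away}, we have $V_2\sim W_0\sim W_1$ and
\[
\min(N_j,V_j)\lesssim\max(\min(N,V_0),N_*),\qquad j=1,2.
\]
Hence $\rho_1,\rho_2\lesssim\rho_0$. Also $V_0\lesssim V_1+N_2$, so $(V_0/V_1)\min(N_2,V_1)^{1/2}\lesssim N_2$. For $|\xi_2|\sim K\le N_2$, Proposition \ref{prop:res}(ii) with $\rho=1/\mu(I)$ bounds the term in \eqref{eq:goal} by
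\[
N^{0+}\mu(I)^{1/4}N_2^{-r}\frac{V_0}{V_1}K^{1/4}\min(N_2,V_1)^{1/2}\lesssim N^{0+}\mu(I)^{1/4}K^{1/4}N_2^{1-r}.
\]
This is summable because $r>5/4$.

\textbf{(ii)} $N_0<N_2$ and $\min(V_1,V_2)<N_*$. Here $|v_1-v_2|\sim N_0$ and $|v_0-v_j|\sim N$. So $V_0\sim N$ and $N_0\lesssim\max(V_1,V_2)\lesssim N_*+N_0$. Again $W_j\sim W_0$ and $\rho_j\lesssim\rho_0$. Proposition \ref{prop:res}(ii) gives
\[
N^{0+}\mu(I)^{1/4}wN_0^{1/4}\min(V_1,V_2)^{1/2}\lesssim N^{0+}\mu(I)^{1/4}N_0^{r+1/4}N^{1-2r},
\]
which is acceptable.

\textbf{(iii)} $\max(V_0,N_*)\ll N_2\le N_0$. Then $V_1\gtrsim N_*$ and $V_0\lesssim V_2\sim N$.

\textbf{(iv)} $N_0<N_2$ and $V_1,V_2\ge N_*$. Then $V_0\lesssim N+\min(V_1,V_2)$.

In both (iii) and (iv) we have $w\lesssim N^{-r+(r+1)\ep}$. Split $I$ into $O(N\mu(I))$ intervals of $\mu$-measure at most $1/N$. By \eqref{eq:Z} and Proposition \ref{prop:res}(i) with $\rho=N$, the term in \eqref{eq:goal} is $O(N^{1-r+(r+2)\ep}\mu(I))$. This is summable, and \eqref{eq:goal} is proved.
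\end{proof}

\section{Energy estimates}\label{sec:energy}

\subsection{Energy estimate for the solution}
This is the only place where exceptional domains require $s>r$.

\begin{proposition}\label{prop:energy}
Assume the hypotheses of Theorem \ref{thm:main}. Let $u$ solve \eqref{eq:gal} with $\Pi=\Pi_n$, and let $g=1+\|u\|_{\cL^\kappa}$. Let $(c_N)$ be an envelope with $N^{-\ep}\le c_N\le R$, and suppose that
\[
\|u_N(0)\|_E\le c_N,\qquad\sup_{[0,T]}\|u_N(t)\|_E\le Ac_N.
\]
If $\mu_T$ is sufficiently small in terms of $A$ and $R$, then $\sup_{[0,T]}\|u_N(t)\|_E\le C_0c_N$. The constant $C_0$ is independent of $A$, $R$ and $n$.
\end{proposition}
\begin{proof}
Implicit constants in this proof may depend on $A$ and $R$. We estimate $u_{N_0}$. For $N_0\le\mu_T^{-1/2}$, the claim follows by integrating the bound of Lemma \ref{lem:prod}. So let $N_0>\mu_T^{-1/2}$.

Let $(z,\sigma)=(u,s)$, or let $z$ be a component of $\cA u$ and $\sigma=r$. In each case $\partial_t\tilde z=2S(-t)\Pi(u\partial_xz)$. Let $\psi(\xi)$ be a smooth even cutoff to $|\xi|\sim N_0$ which equals one on the range of $P_{N_0}$. Then
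\[
\frac d{dt}\|\psi(D_x)z\|^2=\Lambda_m(z,z,u),\qquad m=2i\big(\xi_2\psi(\xi_1)^2+\xi_1\psi(\xi_2)^2\big).
\]
The symbol vanishes unless $N\sim\max|\xi_j|\gtrsim N_0$. It satisfies $|m|\lesssim(N/N_0)\min|\xi_j|$. This follows from the mean value theorem if $|\xi_3|$ is smallest, and from the support of $\psi$ otherwise. Since $\sum_{N\gtrsim N_0}(N_0/N)^{2\sigma-1}c_N^2\lesssim c_{N_0}^2$, it suffices to find $\theta>0$ with
\begin{equation}\label{eq:en}
\sum_{\max(N_1,N_2,N_3)=N}\Big|\int_0^t\Lambda_a(z_{N_1},z_{N_2},u_{N_3})\Big|\lesssim\mu_T^\theta N^{-2\sigma}c_N^2
\end{equation}
for all $a=a(\xi_1,\xi_2)$ with $|a|\le\min|\xi_j|$. A bound $N^{-2\sigma-3\ep}$ is enough, because $c_N\ge N^{-\ep}$ and $N\gtrsim\mu_T^{-1/2}$. We use \eqref{eq:Zu} and Proposition \ref{prop:long} freely.

\textbf{(i)} \emph{The lowest frequency is carried by a factor $u$.} This includes the case $z=u$. Apply Proposition \ref{prop:pump} to the blocks $(K,V)$ of that factor. We obtain \eqref{eq:en} from
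\[
\sum_{K,V}K^{5/4+2\delta-r}V^{-\delta/8}\lesssim1.
\]
From now on $\sigma=r$, $N_1\le N_2$ and $N_1<N_3$.

\textbf{(ii)} $N_1\ge N_*$. Proposition \ref{prop:pump}, applied to the blocks of $u_{N_3}$, gives
\[
N_1^{1-r}(N/N_1)^{1/2}N^{1/4+2\delta-2r}\lesssim N^{-2r-\delta}.
\]
For $N_1<N_*$, we decompose $z_{N_1}$ and $u_{N_3}$ into blocks $(N_1,V_1)$ and $(N_3,V_3)$.

\textbf{(iii)} $V_1\lesssim V_3$. We have $\|z_{N_1,V_1}\|_{F_{N_1,V_1}}\lesssim N_1^{-r}$. Apply Proposition \ref{prop:pump} to this factor. We obtain \eqref{eq:en} from
\[
\sum_{N_1,\ V_1\lesssim V_3}N_1^{5/4+2\delta-r}V_1^{1-\delta/8}V_3^{-1}\lesssim1.
\]

\textbf{(iv)} $V_1\gg V_3$. Then $|v_1-v_3|\sim V_1$. We localize to $|\xi_1|\sim K\in2^\Z$, so that $N_1\sim\langle K\rangle$ and $|a|\lesssim K$.

Off $\cR$ we have $|\Omega|\gtrsim K(N+V_1)^2$. By \eqref{eq:vol}, the relevant set has norm $O(K^{1/2}(N_1V_1NV_3)^{1/2})$. Lemma \ref{lem:nonres} with the $\cV^1$-norms bounds this part by $N^{-2r}c_N^2$ times
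\[
\sum_{K,V_1,V_3}\frac{1+N\mu_T}{(N+V_1)^2}\,K^{1/2}\langle K\rangle^{1/2-r}\Big(\frac{NV_1}{V_3}\Big)^{1/2}\lesssim N^{-1}+\mu_T.
\]

On $\cR$ we have $V_1\sim N$, and only blocks of $z_{N_2}$ with $V_2\lesssim V_3+N_1$ contribute. The sums over $V_2,V_3$ cost logarithms. Suppose that the three factors are controlled in $\cV^2$ on intervals of $\mu$-measure $1/\rho$. Summing Proposition \ref{prop:res} over $O(\rho)$ such intervals gives the bound $N^{-2r}N^{0+}\Theta$, where
\[
\Theta=K\langle K\rangle^{-r}V_3^{-1}\cN^{1/2}.
\]
It remains to show that the sum of $\Theta$ over $K$ is $O(N^{-4\ep})$.

If $V_3\ge N_*$, take $\rho=N$ and $\cN=KN$. The sum is then $O(N^{-1/4+\ep})$. If $V_3<N_*$, then \eqref{eq:rho} allows $\rho=N^\ep$ for all three factors. Proposition \ref{prop:res}(ii) gives
\[
\Theta\lesssim N^\ep K^{5/4}\langle K\rangle^{-r}V_3^{-1/2}.
\]
If $s>r$, this suffices because $V_3\gtrsim N^\beta$. If $s=r$, it suffices for $K\notin[N^{-\delta},N^\delta]$ because $\ep\ll\delta^2$. In that case $\D$ is not exceptional, so for the remaining $K$ Proposition \ref{prop:res}(iii) gives $\Theta\lesssim N^{-1/4+2\delta+\ep}$.
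\end{proof}

\subsection{Energy estimate for the difference of solutions}
\begin{proposition}\label{prop:diff}
Let $s\ge r>5/4$ and let $\D$ be arbitrary. Let $u_1,u_2$ solve \eqref{eq:KP} on $[0,T]$ with $\|u_j(t)\|_E\le R$, and let $g=1+\|u_1\|_{\cL^\kappa}+\|u_2\|_{\cL^\kappa}$. If $\mu_T$ is sufficiently small in terms of $R$, then
\[
\|u_1-u_2\|_{L^\infty_TH^{-1/2,0}}\lesssim\|u_1(0)-u_2(0)\|_{H^{-1/2,0}}.
\]
\end{proposition}
\begin{proof}
Put $z=u_1-u_2$ and $u=u_1+u_2$, so that $\partial_t\tilde z=S(-t)\partial_x(uz)\in L^1_TL^2$. We norm $H^{-1/2,0}$ with the weight $\max(1,|\xi|)^{-1/2}$ and set $D=\|z\|_{L^\infty_TH^{-1/2,0}}$. Lemma \ref{lem:prod} gives $\|z_N\|_{Z_N}\lesssim N^{1/2}D$. With $h(\xi)=\xi/\max(1,|\xi|)$, we have
\[
\frac d{dt}\|z\|^2_{H^{-1/2,0}}=\Lambda_a(z,z,u),\qquad a=-i\big(h(\xi_1)+h(\xi_2)\big).
\]
The symbol is bounded, and it vanishes if $\xi_1\xi_2<0$ and $|\xi_1|,|\xi_2|\ge1$. So only the terms with $N_1,N_2\lesssim N_3$ contribute. By Propositions \ref{prop:pump} and \ref{prop:long},
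\[
D^2\le\|z(0)\|^2_{H^{-1/2,0}}+CT^{\delta/2}RD^2\sum_{N_1\le N_2\lesssim N_3}\Big(\frac{N_3}{N_1}\Big)^{1/2}N_3^{1/4+2\delta-r}(N_1N_2)^{1/2}.
\]
The sum converges because $r>5/4+2\delta$. Since $T\le\mu_T$, the last term can be absorbed.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By the symmetry $(x,t)\mapsto(-x,-t)$ it suffices to consider $t\ge0$. Note that $E\subset H^1(\D)$.

\medskip
\emph{Uniqueness.} Given $\kappa'>1/2$, choose $r'\in(5/4,r]$ with $r'-3/4\le\kappa'$. Apply Proposition \ref{prop:diff} in $E^{r',r'}$ on finitely many consecutive intervals of small $\mu$-measure.

\medskip
\emph{A priori estimates.} For $\|\phi\|_E\le R$, define the envelope
\[
c_N=N^{-\ep}+\sup_{N'}\max(N/N',N'/N)^{-\ep}\|\phi_{N'}\|_E.
\]
It satisfies $\|c\|_{\ell^2}\lesssim1+R$ and depends continuously on $\phi$ in $\ell^2$. For $\Pi=\Pi_n$, equation \eqref{eq:gal} is an ordinary differential equation in $\Pi_nL^2$. It conserves the $L^2$-norm and $\mathbf e$. Let $u^n$ be its global solution with data $\Pi_n\phi$, and let $g=1+\|u^n\|_{\cL^\kappa}$.

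Choose $\mu_0=\mu_0(R)$ small. Suppose that $\|u^n_N(t)\|_E\le2C_0c_N$ on $[0,T]$ for all $N$, and that $\mu_T\le\mu_0$. Then Propositions \ref{prop:long} and \ref{prop:energy} give
\begin{equation}\label{eq:apriori}
\sup_{[0,T]}\|u^n_N(t)\|_E\le C_0c_N,\qquad\|u^n\|_{L^4_T\cL^\kappa}\lesssim1+R.
\end{equation}
In particular $\mu_T\le T+CT^{3/4}(1+R)$, which is at most $\mu_0/2$ if $T\le T(R)$. By a continuity argument, \eqref{eq:apriori} holds with $T=T(R)$ for all $n$.

\medskip
\emph{Existence.} The functions $\tilde u^n$ are bounded in $E$. They are equicontinuous in $L^2$, since $\partial_x((u^n)^2)$ is bounded in $L^4_TL^2$. Along a subsequence, $u^n(t)\rightharpoonup u(t)$ in $E$ for every $t$, and hence strongly in $L^4_{\rm loc}$. So $u$ solves \eqref{eq:KP}. By weak lower semicontinuity and Fatou's lemma it satisfies \eqref{eq:apriori}. Each $u_N$ is continuous in $E$ by Lemma \ref{lem:prod}. As $(c_N)\in\ell^2$, we get $u\in C_TE$.

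\medskip
\emph{Conservation laws.} Since $u(t)\in H^1\cap L^\infty$ for almost every $t$, the $L^2$-norm of $u$ is constant. Thus $u^n(t)\to u(t)$ in $L^2$, and by interpolation in $H^{1,0}\cap L^3$. This gives $\mathbf e(u(t))\le\mathbf e(\phi)$. Solving backwards from $u(t)$ in finitely many steps and using uniqueness, we obtain the reverse inequality.

\medskip
\emph{Continuity of the data-to-solution map.} We use the energy to pass from weak to strong convergence; compare \cite{BR}. Let $\phi^k\to\phi$ in the ball of radius $R$ in $E$, with solutions $u^k$ and $u$. By \eqref{eq:apriori} and the convergence of the envelopes, the parts with $|\xi|>N$ tend to zero in $C_TE$ as $N\to\infty$, uniformly in $k$. After decreasing $T(R)$, Proposition \ref{prop:diff} therefore gives $u^k\to u$ in $C_TH^{s,0}$, and hence in $C_TL^3$.

If $t_k\to t$, then $\cA u^k(t_k)\rightharpoonup\cA u(t)$ in $L^2$. Conservation of energy shows that the norms converge as well. So $\cA u^k\to\cA u$ in $C_TL^2$. The uniform tail bound upgrades this to convergence in $C_TH^{r,0}$. \hfill$\Box$

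\appendix

\section{Lattice points near circular arcs}\label{app:lattice}
We prove Lemma \ref{lem:lattice} by a variant of the determinant method \cite{BP}. For points exactly on a circle of radius $R$ about the origin, arcs of length $R^{1/2-}$ were treated by Cilleruelo and C\'ordoba \cite{CC}. Here the centre is arbitrary and the points need only be close to the circle.

Put $Q=\ell H$ and fix a small $\theta>0$. We may assume that $Q$ is large in terms of $\theta$. Identify $\Z^2$ with $\Z[i]$. After cutting the rectangle into $O(Q^\theta)$ strips and translating by a lattice vector, we may assume that every point of $Z$ has the form
\[
\zeta=e^{i\vartheta}(X+iY),\qquad|X|\le\ell,\quad2|Y|\le w:=Q^{-\theta}/H.
\]
It suffices to show that $\#Z\lesssim Q^{2\theta}H^{1/2}$.

Put $e=\zeta\bar\zeta-h$ and $q=\zeta-e^{2i\vartheta}\bar\zeta$, so that $|q|\le w$ on $Z$. Order the monomials $\zeta^a\bar\zeta^b$ first by $\max(a,b)$ and then by $\min(a,b)$, breaking ties arbitrarily. Define
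\[
m_{a,b}=\zeta q^{a-b-1}e^b\quad(a>b),\qquad m_{b,b}=e^b,\qquad m_{b,a}=\overline{m_{a,b}}.
\]
Then $m_{a,b}$ equals $\zeta^a\bar\zeta^b$ plus a linear combination of earlier monomials. Indeed, for $a>b$ it has degree at most $a-1$ in $\bar\zeta$ and degree $a$ in $\zeta$, and the coefficient of $\zeta^a$ is a monic polynomial of degree $b$ in $\bar\zeta$. The case $a=b$ is clear. On $Z$ we have
\begin{equation}\label{eq:mab}
|m_{a,b}|\le Q^2w^{|a-b|}|e|^{\min(a,b)}.
\end{equation}

\emph{Step 1: If $|\zeta|^2$ is affine up to $O(1)$ on a subset of $Z$, this subset has $O(Q^\theta)$ points.} Take $h$ to be that affine function. After splitting the subset into $O(Q^\theta)$ parts and adjusting the constant term of $h$, we may assume $|e|\le Q^{-\theta}$.

Suppose that a part contains $n$ points. Go through the monomials in order, and keep those whose restriction to these points is not in the span of the earlier ones. We keep exactly $n$ monomials, and their determinant is a nonzero Gaussian integer. It does not change if each of them is replaced by the corresponding $m_{a,b}$. The $j$-th one has $\max(a,b)\ge\sqrt j-1$. By \eqref{eq:mab},
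\[
1\le n!\,Q^{2n-\theta\sum_{j\le n}(\sqrt j-1)}.
\]
This is false for a suitable $n=n(\theta)$ and large $Q$. So each part has $O(1)$ points.

\emph{Step 2: The set $Z$ lies on a curve of bounded degree.} Return to the original $h$, for which $|e|\le H$. Take the $n=(k+1)^2$ monomials with $a,b\le k$. Summing over these exponents, we have $\sum\min(a,b)\le\sum|a-b|$ and $\sum|a-b|\ge k^3/3$. By \eqref{eq:mab}, their determinant at any $n$ points of $Z$ has modulus at most $n!\,Q^{2n-\theta k^3/3}$. This is less than one for a suitable $k=k(\theta)$, so all these determinants vanish. Hence some nonzero real polynomial of degree at most $2k$ vanishes on $Z$.

\emph{Step 3: Conclusion.} Consider the image of this curve under $\zeta\mapsto(X,e)$, intersected with $\{|X|\le\ell,\ |e|\le H\}$. It is a semialgebraic set of dimension at most one and bounded complexity. By cell decomposition in families \cite[Chapters 3 and 7]{vdD}, it is a union of $O_k(1)$ points, vertical segments, and graphs of convex or concave $C^2$-functions over intervals. The $X$-coordinates of the points of $Z$ are $1/2$-separated. So only the graphs matter.

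Let $f$ be one of these functions, so that $|f|\le H$. Discard the $O(1)$ points within distance one of the ends of its interval. The rest is covered by $O(\log Q)$ intervals $J$ whose distance from the ends is at least $|J|$. By convexity or concavity, $|f'|\lesssim H/|J|$ on $J$. Since $f'$ is monotone, we can cut $J$ into $O(H^{1/2})$ pieces of length at most $|J|H^{-1/2}$ on which $f'$ oscillates by at most $H^{1/2}/|J|$. On each piece $f$ is affine up to $O(1)$, so Step 1 applies to the corresponding points. Altogether $\#Z\lesssim Q^\theta H^{1/2}\log Q$. \hfill$\Box$

\section{Norm inflation}\label{app:ill}
We prove Theorem \ref{thm:ill} on $\D=\T\times\T\times\K$. We compare the solution with a growing approximate solution on a logarithmic time scale, as in Grenier's method \cite{Gre}. Fix $\sigma$ with $s<\sigma<\min(5/4,r+1)$. For a large integer $N$ and a small $\theta>0$, put
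\[
G=N^{5/4-\sigma},\qquad\varsigma=N^{\sigma-r-1-\theta},\qquad c=\min(\tfrac12,\tfrac54-\sigma,r+1-\sigma).
\]
Then $G^{-1}\le N^{-c}$, $\varsigma\le N^{-c}$ and $GN^{-3}\le\varsigma N^{-c}$.

\medskip
\emph{A resonant triple.} Let $\xi_1=N$, $\xi_2=N+1$ and $\xi_3=2N+1$. Choose an integer $m$ with $|m-\sqrt3\,\xi_1\xi_2\xi_3|\le1$. Since $\xi_1$ and $\xi_2$ are coprime, there are integers $k_1,k_2$ with
\[
\xi_1k_2-\xi_2k_1=m,\qquad|k_1+k_2|\le\xi_3.
\]
Then $|k_1|\sim|k_2|\sim N^2$. Let $p_j=(\xi_j,k_j,0)$ for $j=1,2$. For $n\in\Z^2$ with $\xi(n)=n_1\xi_1+n_2\xi_2\ne0$, put
\[
h(n)=\omega(n_1p_1+n_2p_2)-n_1\omega(p_1)-n_2\omega(p_2).
\]
By \eqref{eq:Omega}, $h(1,1)=3\xi_1\xi_2\xi_3-m^2/(\xi_1\xi_2\xi_3)=O(1)$. In the same way, $h(2,1)$ and $h(1,2)$ equal $16N^3+O(N^2)$, and $h(2,2)=48N^3+O(N^2)$.

\medskip
\emph{Rescaling.} We look for solutions of the form
\[
u=\frac GN\,U(Gt,\vartheta_1,\vartheta_2,\sqrt Ny_2),\qquad\vartheta_j=\xi_jx+k_jy_1+\omega(p_j)t.
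\]
Here $U=U(\tau,\vartheta,Y)$ has $\vartheta\in\T^2$ and $Y\in\R$ or $Y\in\R/2\pi\sqrt N\Z$, and it has no modes with $\xi(n)=0$. The map $(x,y_1)\mapsto\vartheta$ preserves Haar measure, so $\|u\|\sim N^{-\sigma}\|U\|$. The equation becomes
\begin{equation}\label{eq:U}
\partial_\tau U=i\mathcal HU+\mathcal D(U^2),\qquad\mathcal D=\lambda_1\partial_{\vartheta_1}+\lambda_2\partial_{\vartheta_2},\qquad\lambda_j=\xi_j/N.
\end{equation}
The operator $\mathcal H$ has the real symbol $G^{-1}(h(n)+N\zeta^2/\xi(n))$, where $\zeta$ is dual to $Y$. By the classical energy method, smooth solutions of \eqref{eq:U} exist as long as their $H^3$-norm stays bounded. All constants below are independent of $N$ and $\theta$.

\medskip
\emph{The approximate solution.} Fix $b_0\in C_c^\infty((-1,1))$ with $0\le b_0\le1$ and $b_0=1$ near zero. Let
\[
P=b(\tau,Y)e^{i(\vartheta_1+\vartheta_2)}+\text{c.c.}
\]
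solve $\partial_\tau P=i\mathcal HP$ with $b(0)=b_0$. Then $b$ is bounded in every $H^k$, and $\|b(\tau)-b_0\|_{H^k}\lesssim\tau/G$. Next, let
\[
A=a_1e^{i\vartheta_1}+a_2e^{i\vartheta_2}+\text{c.c.},\qquad a_j=\sqrt{\lambda_j}\,e^{i\pi/4}\,b_0\exp\big(2\sqrt{\lambda_1\lambda_2}\,b_0\tau\big).
\]
These amplitudes satisfy $\partial_\tau a_1=2i\lambda_1b_0\bar a_2$ and $\partial_\tau a_2=2i\lambda_2b_0\bar a_1$.

The function $\mathcal D(P^2+2\varsigma PA)$ has modes $\pm(1,0)$, $\pm(0,1)$, $\pm(2,1)$, $\pm(1,2)$ and $\pm(2,2)$. Denote its coefficients by $F_n$, and let $Q=\sum iGh(n)^{-1}F_ne^{in\cdot\vartheta}$, summed over the last six modes. Put $U_a=P+\varsigma A+Q$.

When we insert $U_a$ into \eqref{eq:U}, the $h(n)$-part of $i\mathcal HQ$ cancels these six modes. The remaining terms are of three kinds:
\begin{itemize}
\item terms containing $Q$ or $\partial_\tau Q$, of size $GN^{-3}e^{C\tau}$;
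\item the term $\varsigma^2\mathcal D(A^2)$, of size $\varsigma^2e^{C\tau}$;
\item the term $i\varsigma\mathcal HA$ and the terms containing $\varsigma(b-b_0)$, of size $\varsigma G^{-1}e^{C\tau}$.
\end{itemize}
So the residual is $O(\varsigma N^{-c}e^{C\tau})$ in $H^3$. Let $\tau_N=3\theta\log N$. For small $\theta$, the function $U_a$ is bounded in $H^4$ on $[0,\tau_N]$.

\medskip
\emph{Conclusion.} Let $U$ solve \eqref{eq:U} with $U(0)=P(0)+\varsigma A(0)$. The error $\mathcal E=U-U_a$ satisfies $\|\mathcal E(0)\|_{H^3}\lesssim\varsigma N^{-c}$. Since $i\mathcal H$ is skew-adjoint,
\[
\frac d{d\tau}\|\mathcal E\|_{H^3}\lesssim(1+\|\mathcal E\|_{H^3})\|\mathcal E\|_{H^3}+\varsigma N^{-c}e^{C\tau}.
\]
For small $\theta$ and large $N$, Gronwall's lemma shows that $U$ exists on $[0,\tau_N]$ and that $\|\mathcal E\|_{H^3}\le\varsigma$ there.

In the original variables, $P$ has $|v|\lesssim1$ and $A$ has $|v|\sim N$, up to rapidly decaying tails in $\eta_2$. Hence
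\[
\|u(0)\|_{E^{s,r}}\lesssim N^{s-\sigma}+N^{r+1-\sigma}\varsigma=N^{s-\sigma}+N^{-\theta}\to0.
\]
At time $\tau_N$, the coefficient of $e^{i\vartheta_1}$ in $U$ has $L^2$-norm $\gtrsim\varsigma e^{\tau_N}=\varsigma N^{3\theta}$. On this mode $\xi=N$ and $|v|\gtrsim N$. With $t_N=\tau_N/G\to0$, we conclude that
\[
\|u(t_N)\|_{E^{s-\theta,r-\theta}}\gtrsim N^{r-\theta+1-\sigma}\varsigma N^{3\theta}=N^\theta\to\infty.
\]
This proves Theorem \ref{thm:ill}. \hfill$\Box$

\end{document}
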